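\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\V}{\mathbf V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Vb}{\overline V}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Small Volume Fraction Limit of Diblock Copolymer Dynamics:\\ Coarsening and Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

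\begin{document}
\maketitle

\begin{abstract}
We derive the effective dynamics of the spherical phase of the three-dimensional Ohta--Kawasaki model at small volume fraction, and prove that it splits into two time scales. On the fast scale the particles exchange mass, some disappear, and the others reach a common size. On the slow scale the survivors move by the gradient flow of their Coulomb energy. This answers a question of Choksi and Peletier and justifies the formal particle dynamics of Glasner and Choksi. The migration law also governs every solution that starts near the ground state energy, whatever its initial shape. For a slowly diverging number of particles we derive a transport equation for their density. The results hold for weak solutions of the nonlocal Mullins--Sekerka flow, with no assumption of smoothness or sphericity at positive times, and for the diffuse-interface equation when the interfaces are thin enough.
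\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The Evolution Problem}

We study the $H^{-1}$ gradient flow of the Ohta--Kawasaki energy \cite{OK} when one of the two phases is rare. We take the size of a particle of that phase as the unit of length, so that the domain is a large torus $\T_L=\R^3/L\mathbf Z^3$. The energy is
\begin{equation}\label{Eeps}
E_\e(u)=\int_{\T_L}\Big(\frac\e2|\nabla u|^2+\frac{W(u)}\e\Big)dx+\frac12\iint G(x-x')\,u(x)u(x')\,dx\,dx',
\end{equation}
where $W(u)=18u^2(1-u)^2$ and $G$ is the periodic Coulomb kernel. Its gradient flow is
\begin{equation}\label{OKeq}
\partial_tu=\Delta\mu,\qquad \mu=-\e\Delta u+\e^{-1}W'(u)+G*u .
\end{equation}
As $\e\to0$, the energy becomes $E(\Omega)=P(\Omega)+\frac12\int_\Omega\int_\Omega G(x-x')$, with $P$ the perimeter. The flow becomes the nonlocal Mullins--Sekerka problem of Nishiura and Ohnishi \cite{NiOh},
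\begin{equation}\label{MS}
\partial_t\chi_{\Omega_t}=\Delta\mu\quad\text{in }\T_L,\qquad \mu=H+G*\chi_{\Omega_t}\quad\text{on }\partial\Omega_t,
\end{equation}
where $H$ is the sum of the principal curvatures. The small volume fraction limit is $L\to\infty$.

\subsection{Two Time Scales in the Spherical Phase}

Choksi and Peletier \cite{CP1,CP2} expanded the energy in powers of $\eta=1/L$. The leading term is a sum of liquid drop energies and depends only on the masses of the particles. The next term is a Coulomb energy of their positions. Two problems were left open in \cite{CP2}. The first was the conjecture that optimal particles are balls, which Chodosh and Gianocca \cite{CG} have now proved. The second was whether the two levels of the energy can be shown to produce two separate stages of the evolution, as formal asymptotics predict \cite{GC,HNR}.

This paper is about the second problem. For the first stage, Niethammer and Oshita \cite{NO} derived mean-field equations for the radii from a version of \eqref{MS} that is constrained to balls. The second stage is the one that arranges the particles into a pattern, and we know of no earlier rigorous derivation of it. Our results give the following picture.
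\begin{itemize}
\item For $t\sim1$ the volumes follow the gradient flow of the first-order energy. This remains true through the times at which particles vanish.
\item For $t\sim L^3$ the surviving particles are nearly equal balls, and their centres follow the gradient flow of the second-order energy.
\end{itemize}

The difficulty is that migration is driven by forces of size $L^{-2}$ and takes a time $L^3$. Coarsening leaves behind an error in energy that may be much larger than the energy $L^{-1}$ available for migration. Moreover, the topology changes, so we must use weak solutions, which may carry stray fragments and hidden interfaces. We deal with this by a dichotomy. When the dissipation is large, it dominates all error terms. When it is bounded, the interface consists of nearly spherical graphs, and explicit test functions give sharp lower bounds on the dissipation. These bounds also show that the error left by coarsening has decayed by the time migration begins.

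Section~\ref{s:not} fixes notation, and Section~\ref{s:res} states the results. Section~\ref{s:prev} lists the known theorems that we use. Section~\ref{s:loc} contains the estimates at a fixed time. The theorems are proved in Sections~\ref{s:proof}--\ref{s:diff}. Section~\ref{s:disc} discusses related work and the limits of our results.

\section{Some definitions and notation}\label{s:not}

On $\T_L$ we write $|x|$ for the distance to the origin. The kernel $G=G_L$ solves $-\Delta G=4\pi(\delta-L^{-3})$ and has zero mean. It is even and positive semidefinite, and
\begin{equation}\label{green}
G(x)=L^{-1}G_1(x/L)=|x|^{-1}+L^{-1}g(x/L)\qquad\text{on }[-L/2,L/2]^3,
\end{equation}
with $g$ smooth. In particular $|\nabla^kG|\le C_k|x|^{-1-k}$ and $G\ge|x|^{-1}-C/L$.

For $F\subset\R^3$ let $D(F)=\frac12\int_F\int_F|x-x'|^{-1}$ and $E_\infty=P+D$. A ball of volume $V$ has radius, energy and chemical potential
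\[
R(V)=\Big(\frac{3V}{4\pi}\Big)^{1/3},\qquad f(V)=4\pi R^2+\frac{3V^2}{5R},\qquad m(V)=f'(V)=\frac{2+V}R .
\]
The derivative $m'$ is negative on $(0,1)$ and positive on $(1,\infty)$. For centres $\x=(x_i)$ and volumes $\V=(V_i)$, the first-order energy is $\sum_if(V_i)$ and the second-order energy is
\[
I(\x,\V)=\frac12\sum_{i\ne j}V_iV_j\,G(x_i-x_j)+\frac{g(0)}{2L}\sum_iV_i^2 .
\]
For $u\in L^1(\T_L)$ and $\y\in\T_1^N$ we set
\[
d_L(u;\V,\y)=\inf_{\x}\Big\{\Big\|u-\sum_i\chi_{B_{R(V_i)}(x_i)}\Big\|_{L^1}+\max_i|x_i/L-y_i|\Big\},
\]
and we identify sets with their characteristic functions. The norm $|\cdot|$ of an $N$-tuple is the Euclidean one.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{MS} consists of sets $(\Omega_t)_{t\ge0}$, continuous in $L^1$, an energy $e(t)\in[E(\Omega_t),\infty)$, and a measurable slope $b(t)\ge0$, with the following properties.
\begin{itemize}
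\item[(i)] $\partial_t\chi_{\Omega_t}=\Delta\mu$ in distributions, with $\nabla\mu\in L^2(\T_L\times(0,\infty))$. We write $a(t)=\|\nabla\mu(t)\|_{L^2}$.
\item[(ii)] $e(t)+\frac12\int_s^t(a^2+b^2)\le e(s)$ for all $0\le s\le t$.
\item[(iii)] For a.e.\ $t$ there are $w\in H^1(\T_L)$ with $\|\nabla w\|_{L^2}\le b(t)$ and an integral $2$-varifold $\cV$ with $\|\cV\|\ge|\nabla\chi_{\Omega_t}|$, such that $\|\cV\|(\T_L)-P(\Omega_t)=e(t)-E(\Omega_t)$ and
\begin{equation}\label{GT}
\delta\cV(X)=\int_{\Omega_t}\dv\big((w-v)X\big)\,dx\quad\text{for all }X\in C^1,\qquad v:=G*\chi_{\Omega_t}.
\end{equation}
\end{itemize}
\end{definition}

This is a variant of the notions in \cite{Chen,HS}. It includes global classical solutions and all limits of \eqref{OKeq} (Theorem~\ref{T4}). The volume $|\Omega_t|$ is constant by (i).

\section{Rescalings and Statements of the Results}\label{s:res}

The \emph{coarsening system} is
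\begin{equation}\label{C}
\dot V_i=4\pi R(V_i)\big(\lambda-m(V_i)\big),\qquad \lambda=\frac{\sum_jR(V_j)m(V_j)}{\sum_jR(V_j)} .
\end{equation}
Here $i$ and $j$ run over the particles of positive volume, and a volume that reaches zero stays there. The total volume is conserved and the right-hand side is bounded. Each initial value in $(0,\infty)^{N_0}$ therefore gives one global Lipschitz solution. We label the particles so that those which never vanish are $1,\dots,N$.

We call a solution of \eqref{C} \emph{stable} if
\begin{itemize}
\item[(S1)] $\sup_{i,t}V_i(t)<10$;
\item[(S2)] $V_1(t),\dots,V_N(t)$ tend to a common limit $V$ as $t\to\infty$, and $V>1$ if $N\ge2$.
\end{itemize}

In the slow variables $\tau=t/L^3$ and $y=x/L$, the \emph{migration system} is
\begin{equation}\label{M}
\frac{dy_i}{d\tau}=-3V\sum_{j\le N,\ j\ne i}\nabla G_1(y_i-y_j),\qquad i=1,\dots,N.
\end{equation}
It decreases the Coulomb energy, so distinct points never collide.

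\begin{theorem}[Coarsening followed by migration]\label{T1}
Let $\V(t)$ be a stable solution of \eqref{C}, and let $y_1^0,\dots,y_{N_0}^0\in\T_1$ be distinct. Let $\y(\tau)$ solve \eqref{M} with these initial values, and put $y_i\equiv y_i^0$ for $i>N$. Consider weak solutions on $\T_L$, $L\to\infty$, with
\[
d_L(\Omega_0;\V(0),\y^0)\to0,\qquad e(0)\to\sum_if(V_i(0)).
\]
Then for every $\tau_1>0$,
\begin{equation}\label{main}
\sup_{0\le t\le\tau_1L^3}d_L\big(\Omega_t;\V(t),\y(t/L^3)\big)\to0 .
\end{equation}
\end{theorem}

Near the ground state energy, nothing need be assumed about the initial shape. Let $f_*(M)=\min_{N\ge1}Nf(M/N)$.

\begin{theorem}[Arbitrary data of low energy]\label{T2}
For every $M>0$ there is $\delta>0$ with the following property. Consider weak solutions on $\T_L$, $L\to\infty$, with $|\Omega_0|\to M$ and $\limsup e(0)\le f_*(M)+\delta$. Then there are a subsequence, an integer $N$ with $Nf(M/N)=f_*(M)$, and a curve $\y\in C([0,\infty);\T_1^N)$ such that, with $V=M/N$:
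\begin{itemize}
\item for $\tau>0$ the points $y_i(\tau)$ are distinct and solve \eqref{M};
\item $d_L\big(\Omega_{\tau L^3};(V,\dots,V),\y(\tau)\big)\to0$ locally uniformly in $\tau\in(0,\infty)$.
\end{itemize}
\end{theorem}

We can also let $N$ diverge. For distinct points $\y\in\T_1^N$ and a probability density $\rho$, let $\nu=N^{-1}\sum_i\delta_{y_i}$ and
\[
\cM(\y,\rho)=\frac12\iint_{y\ne y'}G_1(y-y')\,d(\nu-\rho)(y)\,d(\nu-\rho)(y').
\]

\begin{theorem}[Many particles]\label{T3}
For every $V\in(1,10)$ there is $\delta>0$ with the following property. Let $(\rho_\tau)_{0\le\tau\le\tau_1}$ be a smooth family of probability densities on $\T_1$ that solves
\begin{equation}\label{MF}
\partial_\tau\rho=\dv(\rho\nabla\phi),\qquad\phi=G_1*\rho .
\end{equation}
Let $N\to\infty$ and $N^2/L\to0$. Consider weak solutions with $\Vb:=|\Omega_0|/N\to V$, and points $\x^0\in\T_L^N$ with $\cM(\x^0/L,\rho_0)\to0$, such that
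\[
\limsup\Big|\Omega_0\sd\bigcup_iB_{R(\Vb)}(x_i^0)\Big|\le\delta,\qquad \limsup\big(e(0)-Nf(\Vb)\big)\le\delta .
\]
Then at time $t=\tau L^3/(3\Vb N)$ the uniform probability measure on $\Omega_t/L$ converges weakly to $\rho_\tau$, uniformly in $\tau\in[0,\tau_1]$.
\end{theorem}

\begin{theorem}[Diffuse interfaces]\label{T4}
\leavevmode
\begin{itemize}
\item[(a)] Fix $L$. Let $u_\e$ solve \eqref{OKeq} with $E_\e(u_\e(0))$ bounded and $\int u_\e\to M\in(0,L^3)$ as $\e\to0$. Then a subsequence converges in $C_{\rm loc}([0,\infty);L^1)$ to a weak solution, with $e(t)=\lim E_\e(u_\e(t))$.
\item[(b)] There is a function $\e_0(L)>0$ such that Theorems~\ref{T1}--\ref{T3} hold for solutions of \eqref{OKeq} with $\e\le\e_0(L)$, when $\chi_{\Omega_t}$ is replaced by $u(t)$ and $e(0)$ by $E_\e(u(0))$.
\end{itemize}
\end{theorem}

\begin{remark}
\textbf{The stability hypothesis.} Condition (S2) holds for almost every choice of initial volumes (Lemma~\ref{L:ode}). The number $10$ in (S1) is the volume beyond which a ball is unstable to deformation. Thus Theorem~\ref{T1} covers almost all initial volumes with sum less than $10$. It also covers all initial volumes in $(1,10)$, since there the largest volume decreases and the smallest increases.
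\end{remark}

\begin{remark}
\textbf{Rates and energies.} Proposition~\ref{P:mig} shows more. On compact intervals of positive slow time, the centres satisfy \eqref{M} with an error $O(L^{-1/4})$ in $L^2(d\tau)$. The two-term expansion of the energy holds along the flow with an error $O(L^{-3/2})$. As $t\to\infty$ for fixed $L$, the rescaled Coulomb forces become $O(L^{-1/2})$. On the unit torus of \cite{CP2}, where particles have size $\eta$, the two time scales are $\eta^3$ and $1$.
\end{remark}

\section{Previous results used in the proofs}\label{s:prev}

For $F\subset\R^3$, let $B_F$ be a ball of the same volume and let $p(F)=P(F)-P(B_F)$.

\begin{itemize}
\item[(P1)] \emph{Local minimality} \cite[Theorem 2.9]{BC}. A ball of volume less than $10$ minimizes $E_\infty$ among all sets of the same volume that are close enough to it in $L^1$.
\item[(P2)] \emph{Isoperimetric stability.} For $|F|$ in a compact subset of $(0,\infty)$, $\min_z|F\sd(z+B_F)|^2\le Cp(F)$ \cite{FMP}. If $F$ has barycentre $0$ and is bounded by the radial graph of $R(|F|)+h$ over $\mathbb S^2$, with $\|h\|_{C^1}$ small, then $\|h\|_{H^1}^2\le Cp(F)$ \cite{Fu}.
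\item[(P3)] \emph{Allard's theorem} \cite{Al}. Let integral $2$-varifolds in $B_4$ have mean curvatures bounded in $L^4$, and let their weights converge to the area measure of a sphere in $B_2$. Then on compact subsets of $B_4$ they are eventually multiplicity-one graphs over the sphere, and the graphs tend to it in $C^1$.
\item[(P4)] \emph{Trace inequality} \cite{MZ}. If a measure $\pi$ on $\R^3$ satisfies $\pi(B_r(z))\le\Lambda r^2$ for all balls, then $\int|\varphi|\,d\pi\le C\Lambda\int|\nabla\varphi|\,dx$ for $\varphi\in C^1_c$.
\item[(P5)] \emph{Global minimizers} \cite{CG}. Every minimizer of $E_\infty$ at fixed volume is a ball, of volume at most $5(2-2^{2/3})/(2^{2/3}-1)<4$.
\item[(P6)] \emph{Modulated energy} \cite{Se}; for the torus see \cite[Section 5, Proposition 5.8]{CRS}. For bounded $\rho$ and Lipschitz $\xi$,
\[
\Big|\iint_{y\ne y'}\big(\xi(y)-\xi(y')\big)\cdot\nabla G_1(y-y')\,d(\nu-\rho)^{\otimes2}\Big|\le C\|\nabla\xi\|_\infty\big(\cM+CN^{-2/3}\big),
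\]
where $C$ depends on $\|\rho\|_\infty$ and the last factor is nonnegative. If $N\to\infty$ and $\cM\to0$ with $\|\rho\|_\infty$ bounded, then $\nu-\rho\to0$ weakly.
\item[(P7)] \emph{Limits of diffuse interfaces} \cite{To}. Let $u_\e\to\chi_\Omega$ in $L^1(\T_L)$, with $\|u_\e\|_\infty$ and $E_\e(u_\e)$ bounded. Suppose that $-\e\Delta u_\e+W'(u_\e)/\e\rightharpoonup q$ in $H^1$. Then a subsequence of $\frac\e2|\nabla u_\e|^2+W(u_\e)/\e$ converges to the weight of an integral varifold $\cV$, with $\|\cV\|\ge|\nabla\chi_\Omega|$ and $\delta\cV(X)=\int_\Omega\dv(qX)$.
\end{itemize}

\section{The local structure of states near a union of balls}\label{s:loc}

Fix a compact interval $J\subset(0,10)$. In this section the constants $c,C>0$ and the meaning of ``small'' depend only on $J$, unless we say otherwise. They do not depend on $N$ or $L$.

\subsection{Coordinates and excess energy}

Fix $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_3$, and let $\zeta_i=\zeta(\cdot-x_i)$. We call $(\x,\V)\in\T_L^N\times J^N$ \emph{coordinates} of $\Omega$ if
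\begin{equation}\label{coord}
\int_\Omega\zeta_i=V_i,\qquad\int_\Omega(x-x_i)\zeta_i=0\qquad(i=1,\dots,N).
\end{equation}
We write $R_i=R(V_i)<3/2$, $m_i=m(V_i)$, $B^i=B_{R_i}(x_i)$, and
\[
\alpha=\sup_z\Big|\Big(\Omega\sd\bigcup_iB^i\Big)\cap B_4(z)\Big|,\qquad
\theta_i=\sum_{j\ne i}\frac1{|x_i-x_j|}+\frac NL,\qquad\theta=\sum_i\theta_i .
\]
Throughout this section $\alpha+\theta$ is small.

Suppose that $\Omega$ is within a small $L^1$-distance $\delta$ of a union of balls with $\theta$ small, whose volumes lie in $J$ at distance at least $C\delta$ from its endpoints. The contraction principle then gives coordinates in which each centre and volume has changed by $O(\delta)$, and $\alpha\le C\delta$.

Along a weak solution, the implicit function theorem continues the coordinates as absolutely continuous functions, as long as $\alpha+\theta$ is small and the $V_i$ are interior to $J$. The functions $\alpha$ and $\theta$ are continuous. Differentiating \eqref{coord} gives, for a.e.\ $t$,
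\begin{equation}\label{dcoord}
\begin{aligned}
\dot V_i+\dot x_i\cdot\int_\Omega\nabla\zeta_i&=-\int\nabla\mu\cdot\nabla\zeta_i,\\
V_i\dot x_i+\int_\Omega(x-x_i)(\nabla\zeta_i\cdot\dot x_i)&=-\int\nabla\mu\cdot\nabla\big[(x-x_i)\zeta_i\big].
\end{aligned}
\end{equation}
The terms containing $\int_\Omega$ are $O(\alpha|\dot x_i|)$, and the $\zeta_i$ have disjoint supports. Hence
\begin{equation}\label{crude}
|\dot\x|+|\dot\V|\le Ca .
\end{equation}

\begin{lemma}\label{L:coer}
There is $C_1$ such that the following holds for every $e\ge E(\Omega)$ and for the \emph{excess}
\[
Q:=e-\sum_if(V_i)-I(\x,\V)+C_1\theta^2 .
\]
There is a partition $\Omega=\Omega^0\cup\Omega^1\cup\dots\cup\Omega^N$ with $\Omega\cap B_2(x_i)\subset\Omega^i\subset B_3(x_i)$ for $i\ge1$, such that
\begin{gather}
\big(e-E(\Omega)\big)+\sum_{i\ge1}p(\Omega^i)+P(\Omega^0)+\alpha^2\le CQ,\label{coer}\\
0\le|\Omega|-\sum_iV_i\le|\Omega^0|\le C\alpha^{1/3}Q.\label{dust}
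\end{gather}
Moreover, $0\le D(B_{\Omega^i})-D(\Omega^i)\le p(\Omega^i)$ for $i\ge1$.
\end{lemma}

\begin{proof}
We first cut out the particles. For $s\in[2,5/2]$ let $A_s=B_{5-s}(x_i)\setminus B_s(x_i)$ and $k(s)=|\Omega\cap A_s|\le\alpha$. If $-k'>k^{2/3}$ held for a.e.\ $s$, we would have $k(2)^{1/3}\ge1/6$, which is false for small $\alpha$. So there is a radius $s$, admissible for slicing, with
\[
\mathcal H^2(\Omega\cap\partial A_s)=-k'(s)\le k(s)^{2/3}\le\tfrac14P(\Omega\cap A_s).
\]
The last step is the isoperimetric inequality. Let $\Omega^i=\Omega\cap B_s(x_i)$, and let $\Omega^0$ be the rest of $\Omega$. Cutting along $\partial A_s$ adds at most $\frac12P(\Omega\cap A_s)$ to the total perimeter. Therefore
\begin{equation}\label{cut}
P(\Omega)\ge\sum_{i\ge1}P(\Omega^i)+\tfrac12P(\Omega^0).
\end{equation}
Tile $\T_L$ by cubes with side in $[1,2]$. Each contains at most a volume $\alpha$ of $\Omega^0$. The relative isoperimetric inequality in these cubes, together with \eqref{coord}, gives
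\begin{equation}\label{dust0}
\sum_{i\ge1}\big|V_i-|\Omega^i|\big|\le|\Omega^0|\le C\alpha^{1/3}P(\Omega^0).
\end{equation}

Next fix $V'\in(\max J,10)$. Dilate $\Omega^i$ to volume $V'$ and apply (P1). This gives
\[
p(\Omega^i)\ge\frac{V'}{|\Omega^i|}\big(D(B_{\Omega^i})-D(\Omega^i)\big).
\]
The right-hand side is nonnegative by the Riesz rearrangement inequality. This proves the last assertion, and also $E_\infty(\Omega^i)\ge f(|\Omega^i|)+c\,p(\Omega^i)$.

In the Coulomb energy of $\Omega$, the self-interaction of $\Omega^0$ is nonnegative. Its interaction with the other pieces is at least $-CN|\Omega^0|/L$. For $i,j\ge1$, $i\ne j$, \eqref{green} gives
\begin{align*}
\int_{\Omega^i}\int_{\Omega^j}G&=|\Omega^i||\Omega^j|\,G(x_i-x_j)+O(|x_i-x_j|^{-2}),\\
\frac12\int_{\Omega^i}\int_{\Omega^i}G&=D(\Omega^i)+\frac{g(0)}{2L}|\Omega^i|^2+O(L^{-2}).
\end{align*}
The errors add up to $O(\theta^2)$. Replacing $|\Omega^i|$ by $V_i$ in $f$ and in $I$ costs at most $C|\Omega^0|$, which is absorbed by \eqref{cut} and \eqref{dust0}. This bounds the first three terms in \eqref{coer}, and \eqref{dust} follows.

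Finally, the barycentre of $\Omega^i$ is within $C|V_i-|\Omega^i||$ of $x_i$. The centre of the optimal ball in (P2) is within $Cp(\Omega^i)^{1/2}$ of that barycentre. Hence $|\Omega^i\sd B^i|^2\le C(p(\Omega^i)+|\Omega^0|)$. Since $\alpha\le\max_i|\Omega^i\sd B^i|+\min(1,|\Omega^0|)$, we obtain $\alpha^2\le CQ$.
\end{proof}

\subsection{Times of bounded slope}

We use polar coordinates $x-x_i=z=|z|\sigma$ with $\sigma\in\mathbb S^2$.

\begin{lemma}\label{L:graph}
For $K\ge1$ and small $\kappa>0$ there is $\delta_*=\delta_*(J,K,\kappa)>0$ with the following property. Consider a time at which Definition~\ref{def:weak}(iii) holds, $b\le K$, and $\alpha+\theta+Q\le\delta_*$. Then $\cV$ is $\partial\Omega$ with multiplicity one, and $e=E(\Omega)$. Up to null sets, $\Omega^0$ is empty and
\[
\Omega^i=\{x_i+z:\ |z|<r_i(\sigma)\},\qquad r_i=R_i+h_i,\qquad\|h_i\|_{C^1}\le\kappa .
\]
\end{lemma}

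\begin{proof}
By \eqref{coer} and \eqref{dust0},
\begin{equation}\label{mass}
\|\cV\|(B_4(x_i))\le4\pi R_i^2+CQ,\qquad\|\cV\|\Big(\T_L\setminus\bigcup_iB_3(x_i)\Big)\le CQ .
\end{equation}
We have $|v|+|\nabla v|\le C$, because the nearest particle and $\Omega^0$ contribute $O(1)$ and the others $O(\theta)$. Let $\overline w$ be the mean of $w$. The Sobolev inequality is scale invariant, so $\|w-\overline w\|_{L^6}\le CK$. For $X=(x-x_1)\zeta_1$ we have $\int_\Omega\dv X=3V_1+O(\alpha)$, and \eqref{GT} gives $|\overline w|\le CK$. Thus $q=w-v$ is bounded by $C_K$ in $H^1$ and in $L^6$ of every ball of radius $2$.

We now use the monotonicity argument of \cite{Sch}. Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For a point $x_0$, set $k(r)=\int\varphi(|x-x_0|/r)\,d\|\cV\|$. Testing \eqref{GT} with $\varphi(|x-x_0|/r)(x-x_0)$ gives, for $r\le2$,
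\[
2k(r)-rk'(r)\le C\int_{B_r(x_0)}(|q|+r|\nabla q|)\le C_Kr^{5/2},\qquad\text{so}\qquad(r^{-2}k)'\ge-C_Kr^{-1/2}.
\]
Hence $\|\cV\|(B_r(x_0))\le C_Kr^2$ for $r\le1$. Since $\cV$ is integral, we also get $\|\cV\|(B_r(x_0))\ge cr^2$ for $x_0$ in its support and $r\le r_K$. By \eqref{mass}, the support lies in $\bigcup_iB_{7/2}(x_i)$ if $\delta_*$ is small.

Apply (P4) to $q^4$ times a cutoff, and use $\int|q|^3|\nabla q|\le\|q\|_{L^6}^3\|\nabla q\|_{L^2}$. This bounds the trace of $q$ in $L^4(\|\cV\|)$ on unit balls. By \eqref{GT}, $\delta\cV(X)=\int_{\partial^*\Omega}qX\cdot n$. So the mean curvature of $\cV$ is at most $|q|$ and obeys the same bound.

Suppose that $\delta_*\to0$ along a sequence, and translate any chosen particle to the origin. Along a subsequence its radius converges. By \eqref{mass}, the inequality $\|\cV\|\ge|\nabla\chi_\Omega|$ and lower semicontinuity, the weights converge in $B_4$ to the area measure of a sphere. By (P3), $\cV$ therefore consists of the asserted graphs once $\delta_*$ is small. The function $\chi_\Omega$ is constant on each component of their complement, and the smallness of $\alpha$ determines its values.
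\end{proof}

We call a time as in Lemma~\ref{L:graph} \emph{regular}. The value $\kappa=\kappa(J)$ is fixed in the next proof. At a regular time $V_i$ and $x_i$ are the volume and barycentre of $\Omega^i$. Define
\[
\pi_i=\frac{z\cdot n}{3V_i}\,\mathcal H^2|_{\partial\Omega^i},\qquad w_i=\int w\,d\pi_i,\qquad
F_{ij}=\int_{\Omega^i}\int_{\Omega^j}\nabla G(x-x')\,dx'dx,\qquad F_i=\sum_{j\ne i}F_{ij}.
\]
The probability measure $\pi_i$ is the image of $r_i^3\,d\sigma/(3V_i)$. We write $\|h_i\|$ for the norm in $H^1(\mathbb S^2)$.

\begin{lemma}\label{L:shape}
At a regular time,
\begin{equation}\label{shape}
\sum_i\|h_i\|^2\le CQ,\qquad|w_i-m_i|\le C(\|h_i\|^2+\theta_i),\qquad Q\le C(b^2+\theta^2).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from (P2) and \eqref{coer}. We fix $i$ and drop it from $h,r,R,V,m$. Since $P(\Omega^i)=\int r\sqrt{r^2+|\nabla h|^2}\,d\sigma$ and $\int r^2\,d\sigma\le4\pi R^2$, we have $p(\Omega^i)\le\frac12\|h\|^2$.

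Let $v^i=|\cdot|^{-1}*\chi_{\Omega^i}$. Then $|v-v^i|\le C\theta_i$ on $B_2(x_i)$. Testing \eqref{GT} with the dilation $z\zeta_i$ gives
\[
2P(\Omega^i)+5D(\Omega^i)=3Vw_i+O(\theta_i).
\]
For the ball the left-hand side equals $3Vm$. The last assertion of Lemma~\ref{L:coer} now gives the second inequality.

For the third, test \eqref{GT} with a field that equals $h(\sigma)\sigma$ near $\partial\Omega^i$. The volume and barycentre conditions give
\begin{equation}\label{low}
R\int h\,d\sigma=-\int h^2\,d\sigma+O(\kappa\|h\|^2),\qquad\int h\sigma\,d\sigma=O(\|h\|^2).
\end{equation}
The first variation of area is therefore
\[
\int(2rh+|\nabla h|^2)\,d\sigma+O(\kappa\|h\|^2)=\int|\nabla h|^2\,d\sigma+O(\kappa\|h\|^2).
\]
It equals $\int(w-v)hr^2\,d\sigma$. Let $b_i=\|\nabla w\|_{L^2(B_4(x_i))}$. The trace and Poincar\'e inequalities give $\|w-w_i\|_{L^2(\partial\Omega^i)}\le Cb_i$. Using the second inequality in \eqref{shape}, we find
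\begin{equation}\label{lin}
\int|\nabla h|^2\,d\sigma=\int(m-v^i)\,hr^2\,d\sigma+O\big((b_i+\theta_i)\|h\|+\kappa\|h\|^2\big).
\end{equation}

Let $Sh(\sigma)=\int h(\sigma')|\sigma-\sigma'|^{-1}d\sigma'$. On $\partial\Omega^i$,
\[
v^i=\frac VR-\frac V{R^2}h+R\,Sh+\text{error},\qquad\|\text{error}\|_{L^2}=o_\kappa(1)\|h\|_{L^2}.
\]
Indeed, the potential of $B^i$ is $C^{1,1}$ and gives the first two terms. The remaining part is $\int\!\int_R^{r(\sigma')}s^2|r(\sigma)\sigma-s\sigma'|^{-1}ds\,d\sigma'$. Its kernel differs from $R|\sigma-\sigma'|^{-1}$ by at most a function of $|\sigma-\sigma'|$ that is bounded by $C|\sigma-\sigma'|^{-1}$ and tends to zero pointwise with $\kappa$. Dominated convergence and Schur's test give the error bound.

Since $m=2/R+V/R$, equations \eqref{low} and \eqref{lin} yield
\[
\int\big(|\nabla h|^2-(2+V)h^2+R^3h\,Sh\big)d\sigma\le C(b_i+\theta_i)\|h\|+o_\kappa(1)\|h\|^2 .
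\]
On spherical harmonics of degree $l$, $S$ acts as $4\pi/(2l+1)$. The form on the left therefore has eigenvalues
\[
(l-1)\Big(l+2-\frac{2V}{2l+1}\Big).
\]
These are at least $cl^2$ for $l\ge2$, because $\max J<10$. By \eqref{low}, the components of degree $0$ and $1$ are $O(\kappa\|h\|)$. Fixing $\kappa$ small, we obtain $\|h_i\|\le C(b_i+\theta_i)$. The Coulomb expansion in the proof of Lemma~\ref{L:coer}, now with $\Omega^0$ empty and $e=E(\Omega)$, gives $Q\le\sum_ip(\Omega^i)+C\theta^2\le C(b^2+\theta^2)$.
\end{proof}

\subsection{Sharp bounds on the dissipation}

The next lemma identifies the mobilities in \eqref{C} and \eqref{M}. The errors in \eqref{aV} and \eqref{bV} are linear in $Q$, which is what the Gronwall argument for coarsening needs.

\begin{lemma}\label{L:diss}
At a.e.\ regular time we have $\sum_i\dot V_i=0$ and
\begin{align}
a^2&\ge\big(1-C(Q+\theta)\big)\sum_i\frac{\dot V_i^2}{4\pi R_i},\label{aV}\\
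b^2&\ge2\sum_ic_iw_i-\sum_i\Big(\frac1{4\pi R_i}+C(Q+\theta)\Big)c_i^2\qquad\text{whenever }\sum_ic_i=0,\label{bV}\\
a^2&\ge\big(1-C(\sqrt Q+\theta)\big)\sum_i\frac{V_i}3|\dot x_i|^2,\label{ax}\\
b^2&\ge\big(1-C(\sqrt Q+\theta)\big)\sum_i\frac3{V_i}|F_i|^2.\label{bx}
\end{align}
\end{lemma}

\begin{proof}
The derivative of an absolutely continuous function vanishes a.e.\ on each level set. Since $\sum_iV_i=|\Omega|$ at regular times, we get $\sum_i\dot V_i=0$. Apply the same fact to $t\mapsto\int_{\Omega_t}\varphi$, for a countable dense family of test functions in each ball of a countable basis. It follows that $\mu$ is harmonic outside $\overline\Omega$ at a.e.\ regular time. By approximation, $\int\nabla\mu\cdot\nabla\varphi=0$ for every Lipschitz $\varphi$ that vanishes on $\overline\Omega$.

At such a time the integrals over $\Omega$ in \eqref{dcoord} vanish. The test functions on the right of \eqref{dcoord} may be replaced by any Lipschitz functions with the same values on $\overline\Omega$. Let $\tilde\zeta_i=\zeta(16\theta z)$. These cutoffs have disjoint supports.

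\emph{Proof of \eqref{aV}.} Take $\psi_i=\tilde\zeta_i\min(1,r_i(\sigma)/|z|)$. Then $\dot V_i=-\int\nabla\mu\cdot\nabla\psi_i$. Since $\int r_i\,d\sigma\le4\pi R_i$,
\[
\int|\nabla\psi_i|^2\le\int\Big(r_i+\frac{|\nabla r_i|^2}{r_i}\Big)d\sigma+C\theta\le4\pi R_i+C(Q+\theta).
\]
Apply the Cauchy--Schwarz inequality on the support of each $\psi_i$, and add.

\emph{Proof of \eqref{ax}.} For a unit vector $\xi$ take $\psi_i=\tilde\zeta_i\,(\xi\cdot z)\min(1,r_i(\sigma)^3/|z|^3)$. Then $V_i\,\xi\cdot\dot x_i=-\int\nabla\mu\cdot\nabla\psi_i$. For a ball and without the cutoff, the Dirichlet integral of $\psi_i$ is $V_i$ inside and $2V_i$ outside. In general it is at most $3V_i+C(\|h_i\|+\theta)$. Choose $\xi$ parallel to $\dot x_i$ and conclude as before.

\emph{Proof of \eqref{bV}.} We have $|r\sigma-r'\sigma'|^2\ge rr'|\sigma-\sigma'|^2$, and $S$ has norm $4\pi$. Together with \eqref{low}, this gives
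\[
\iint\frac{d\pi_i\,d\pi_i}{|x-x'|}\le\frac1{9V_i^2}\int r_i^{5/2}\,S(r_i^{5/2})\,d\sigma\le\frac{4\pi}{9V_i^2}\int r_i^5\,d\sigma\le\frac1{R_i}+C\|h_i\|^2 .
\]
For $i\ne j$ we have $|\iint G\,d\pi_i\,d\pi_j|\le C/|x_i-x_j|$. The measure $\gamma=\sum_ic_i\pi_i$ has total mass zero, so
\[
2\int w\,d\gamma\le\|\nabla w\|_{L^2}^2+\frac1{4\pi}\iint G\,d\gamma\,d\gamma\le b^2+\sum_i\Big(\frac1{4\pi R_i}+C(Q+\theta)\Big)c_i^2 .
\]

\emph{Proof of \eqref{bx}.} Testing \eqref{GT} with the translation $\xi\zeta_i$ gives $\int_{\Omega^i}\nabla w=\int_{\Omega^i}\nabla v=F_i$. The self-force vanishes because $\nabla G$ is odd. Hence $\xi\cdot F_i=\int\nabla w\cdot Z_i$, where
\[
Z_i=\xi\chi_{\Omega^i}-\tfrac13\curl\Big(\tilde\zeta_i\,(\xi\times z)\min(1,R_i^3/|z|^3)\Big).
\]
For a ball and without the cutoff, $Z_i$ equals $\xi/3$ inside and $\frac13\nabla(R_i^3\,\xi\cdot z/|z|^3)$ outside, so that $\int|Z_i|^2=V_i/3$. In general $\int|Z_i|^2\le V_i/3+C(|\Omega^i\sd B^i|+\theta)$. The $Z_i$ have disjoint supports, and the Cauchy--Schwarz inequality finishes the proof.
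\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s:proof}

\subsection{The fast scale}

\begin{proposition}\label{P:coarse}
Let $\V^*$ solve \eqref{C} on $[T',T'']$, with all components in the interior of $J$. There are $\delta_0$ and $C$, depending only on these data, with the following property. Suppose that a weak solution has coordinates with $\alpha+\theta+Q+|\V-\V^*|\le\delta\le\delta_0$ at some $t_0\in[T',T'']$. Then the coordinates persist on $[t_0,T'']$, and there
\[
\alpha+\theta+Q+|\V-\V^*|\le C\sqrt\delta,\qquad|\x(t)-\x(t_0)|\le C .
\]
\end{proposition}

\begin{proof}
We choose $K$ below, and work on the maximal interval on which $\V\in J^N$ and $\alpha+\theta+Q\le\delta_*$. Since $0\le e\le C$, we have $\int a^2\le C$. By \eqref{crude} the centres move a bounded distance, and so $\theta\le2\delta$ if $\delta_0$ is small.

Let $c_i=4\pi R_i(m_i-\lambda)$, with $\lambda$ computed from $\V$ as in \eqref{C}. Then $\sum_ic_i=0$, and $\mathbf r=(\dot V_i+c_i)_i$ is the residual in \eqref{C}. By Definition~\ref{def:weak}(ii), the function $e-\sum_if(V_i)=Q+O(\theta)$ decreases at least at the rate
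\[
\Lambda=\tfrac12(a^2+b^2)+\sum_im_i\dot V_i .
\]
If $b>K$, then \eqref{crude} gives $\Lambda\ge a^2/4+K^2/2-C\ge c|\mathbf r|^2$, once $K$ is large enough. If $b\le K$, then the time is regular, up to a null set. In that case
\[
\sum_im_i\dot V_i=\sum_i\frac{c_i\dot V_i}{4\pi R_i},\qquad\sum_ic_im_i=\sum_i\frac{c_i^2}{4\pi R_i}.
\]
By \eqref{aV}, \eqref{bV} and \eqref{shape}, and after decreasing $\delta_*$ if necessary,
\[
\Lambda\ge\sum_i\frac{(\dot V_i+c_i)^2}{8\pi R_i}-C(Q+\theta)(1+|\dot\V|^2)\ge c|\mathbf r|^2-C(Q+\theta).
\]
Integrating in time, we obtain
\[
Q(t)+c\int_{t_0}^t|\mathbf r|^2\le C\delta+C\int_{t_0}^tQ .
\]
Gronwall's lemma gives $Q+\int|\mathbf r|^2\le C\delta$. Then $\alpha\le C\sqrt\delta$ by \eqref{coer}. Also $|\V-\V^*|\le C\sqrt\delta$, because the vector field in \eqref{C} is Lipschitz on $J^N$. For small $\delta_0$ these bounds improve the conditions that define the maximal interval. Since $\alpha,\theta,\V$ are continuous and $Q$ can only jump downwards, that interval is $[t_0,T'']$.
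\end{proof}

\subsection{The end of coarsening}

Let $\Vb=|\Omega|/N$ lie in a fixed compact subset of the interior of $J$. If $N\ge2$, assume that $J\subset(1,10)$. By \eqref{green} there is $C_2$ with $I(\x,\V)\ge c\theta-C_2N^2/L$. Define
\[
I_0(\x)=I\big(\x,(\Vb,\dots,\Vb)\big),\qquad\omega=e-Nf(\Vb)+C_2\frac{N^2}L,\qquad\cF=e-Nf(\Vb)-I_0(\x).
\]
The nonincreasing function $\omega$ measures the energy still available. The function $\cF$ is the remainder in the two-term expansion of the energy. From now on we take $K=1$.

\begin{lemma}\label{L:trap}
There is $\delta_1>0$, independent of $N$ and $L$, with the following property. If $\alpha+\theta\le\delta_1$ and $\omega\le\delta_1$ at $t=0$, then the coordinates persist for all time, and
\begin{equation}\label{trap}
\theta+Q+\alpha^2+|\V-\Vb|^2\le C\omega,\qquad\int_t^\infty(a^2+b^2)\le2\omega(t),\qquad\cF\ge-C\theta^2 .
\end{equation}
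Almost every time with $b\le1$ is regular and satisfies
\begin{equation}\label{loj}
\cF\le C(b^2+\theta^2).
\end{equation}
The constants do not depend on $N$ or $L$.
\end{lemma}

\begin{proof}
As long as $\alpha+\theta$ is small and $\V\in J^N$,
\[
\sum_if(V_i)-Nf(\Vb)\ge c|\V-\Vb|^2-\tfrac12Q .
\]
For $N\ge2$ this follows from the uniform convexity of $f$ on $J$ and \eqref{dust}. For $N=1$ it follows from \eqref{dust} alone. Hence $\omega\ge\frac12Q+c|\V-\Vb|^2+c\theta-C_1\theta^2$. With \eqref{coer}, this gives the first inequality in \eqref{trap}. Since $\omega\le\delta_1$, a continuity argument extends it to all times. In particular $\omega\ge0$, which gives the second inequality. The third follows from
\begin{equation}\label{split}
\cF=Q-C_1\theta^2+\Big(\sum_if(V_i)-Nf(\Vb)\Big)+O(\theta|\V-\Vb|).
\end{equation}

For small $\delta_1$, Lemma~\ref{L:graph} applies at a.e.\ time with $b\le1$. Let $\hat w$ be the average of the $w_i$. Taking $c_i$ to be a small multiple of $w_i-\hat w$ in \eqref{bV} gives $\sum_i(w_i-\hat w)^2\le Cb^2$. By \eqref{shape}, $\sum_i(m_i-\hat w)^2\le C(b^2+\theta^2)$. Since $\sum_i(V_i-\Vb)=0$ at a regular time,
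\[
c|\V-\Vb|^2\le\sum_i(m_i-\hat w)(V_i-\Vb).
\]
So $|\V-\Vb|^2\le C(b^2+\theta^2)$. Inserting this and \eqref{shape} into \eqref{split} proves \eqref{loj}.
\end{proof}

\subsection{The slow scale}

In this subsection constants may depend on $N$.

\begin{proposition}\label{P:mig}
In the setting of Lemma~\ref{L:trap}, with $\delta_1$ small depending on $N$, let $\y^L(\tau)=\x(\tau L^3)/L$. Then
\begin{equation}\label{decay}
\omega(t)\le C(t^{-1/3}+L^{-1}),\qquad|\y^L(\tau)-\y^L(0)|\le C(\tau^{1/3}+\tau^{1/2}).
\end{equation}
For $0<\tau_0<\tau_1$ and large $L$,
\begin{equation}\label{rate}
\sup_{\tau_0\le\tau\le\tau_1}L|\cF(\tau L^3)|+\int_{\tau_0}^{\tau_1}\sum_i\Big|\frac{dy_i^L}{d\tau}+3\Vb\sum_{j\ne i}\nabla G_1(y_i^L-y_j^L)\Big|^2d\tau\le\frac{C(\tau_0,\tau_1)}{\sqrt L}.
\end{equation}
Moreover, $\limsup_{t\to\infty}L^2|\nabla I_0(\x(t))|\le CL^{-1/2}$.
\end{proposition}

\begin{proof}
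We first show that a tight cluster always feels a large force:
\begin{equation}\label{repel}
\theta^2\le C\big(|\nabla I_0|+L^{-2}\big).
\end{equation}
Let $d$ be the least distance between two centres. We may assume that $N\ge2$ and $d\le L/8$, since otherwise $\theta\le C/L$. The periodic function $\psi(x)=|x|\zeta(16x/L)$ is Lipschitz and satisfies $\nabla^2\psi\ge-C/L$. Set $\nabla\psi(0)=0$ and $X_i=\sum_k\nabla\psi(x_i-x_k)$.

If $z$ is a shortest representative of $x_i-x_j$, then $(X_i-X_j)\cdot z\ge-C|z|^2/L$. If $|z|\le L/8$, the terms $k=i$ and $k=j$ improve this bound by $2|z|$. Since $-\nabla G(z)=z/|z|^3+O(L^{-2})$,
\[
C|\nabla I_0|\ge-\Vb^2\sum_{i<j}\nabla G(x_i-x_j)\cdot(X_i-X_j)\ge\frac c{d^2}-\frac{C\theta}L .
\]
As $\theta\le C/d$, this proves \eqref{repel}.

At a regular time $F_{ij}=V_iV_j\nabla G(x_i-x_j)+O(|x_i-x_j|^{-3})$. By \eqref{trap},
\begin{equation}\label{force}
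\big|F_{ij}-\Vb^2\nabla G(x_i-x_j)\big|\le\frac{C\sqrt\omega}{|x_i-x_j|^2},\qquad\text{and so}\qquad|(F_i)_i-\nabla I_0|\le C\sqrt\omega\,\theta^2 .
\end{equation}
The constant in the first inequality does not depend on $N$. Combining \eqref{repel}, \eqref{force} and \eqref{bx} gives $\theta^2\le C(b+L^{-2})$, because $\omega$ is small. With \eqref{loj} we obtain
\[
\omega\le\cF+C\theta\le C(b^{1/2}+L^{-1}).
\]
The outer inequality is trivial when $b>1$. Thus the nonincreasing function $k=(\omega-C/L)_+$ satisfies $k'\le-ck^4$ a.e., which gives the first bound in \eqref{decay}. By \eqref{crude} and \eqref{trap},
\[
\int_t^{2t}|\dot\x|\le C\sqrt{t\,\omega(t)}\le C\big(t^{1/3}+(t/L)^{1/2}\big).
\]
Summing over dyadic intervals gives the second bound.

The function $\cF$ decreases at least at the rate $\Lambda=\frac12(a^2+b^2)+\nabla I_0\cdot\dot\x$. At a regular time, \eqref{ax}, \eqref{bx} and \eqref{force} give
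\[
a^2\ge\frac\Vb3|\dot\x|^2-C\sqrt\omega\,a^2,\qquad b^2\ge\frac3\Vb|\nabla I_0|^2-C\sqrt\omega\,b^2-C\omega^{9/2}.
\]
Completing the square,
\begin{equation}\label{square}
\Lambda\ge c\,\Big|\dot\x+\frac3\Vb\nabla I_0\Big|^2-C\sqrt\omega\,(a^2+b^2)-C\omega^{9/2}.
\end{equation}
This also holds when $b>1$, because $|\dot\x|\le Ca$ and $|\nabla I_0|\le C\omega^2$.

For $t\ge\tau_0L^3/2$ we have $\theta+\omega\le C/L$. By \eqref{trap} there is a regular time $t_1\in[\tau_0L^3/2,\tau_0L^3]$ at which \eqref{loj} holds and $b^2\le CL^{-4}$. So $\cF(t_1)\le CL^{-2}$. Integrating \eqref{square} from $t_1$ to $t\le\tau_1L^3$ gives
\[
\cF(t)+c\int_{t_1}^t\Big|\dot\x+\frac3\Vb\nabla I_0\Big|^2\le C\big(L^{-2}+L^{-3/2}+L^{-9/2}L^3\big)\le CL^{-3/2}.
\]
Also $\cF(t)\ge-CL^{-2}$. Passing to slow variables multiplies the integral by $L$, and \eqref{rate} follows.

Finally, $a$ and $b$ are square integrable in time. So as $t\to\infty$, the interval $[t,t+1]$ contains a regular time with $b\to0$, and the displacement of $\x$ on that interval tends to zero. At those times $|\nabla I_0|\le C(b+\omega^{5/2})$. Together with \eqref{decay}, this gives the last assertion.
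\end{proof}

We record a consequence. Let $L\to\infty$ and $\Vb\to V$. For $\tau\ge\tau_0$ the points $y_i^L$ are uniformly separated, since $\theta\le C/L$. By \eqref{decay} and \eqref{rate}, the curves $\y^L$ are precompact in $C_{\rm loc}([0,\infty))$, and every limit solves \eqref{M} for $\tau>0$. If $\y^L(0)$ converges to distinct points, the limit is the unique solution with that initial value.

\begin{proof}[Proof of Theorem~\ref{T1}]
We claim that for each fixed $T$,
\begin{equation}\label{fast}
\sup_{t\le T}\Big(d_L(\Omega_t;\V(t),\y^0)+\Big|e(t)-\sum_if(V_i(t))\Big|\Big)\to0 ,
\end{equation}
where $f(0)=0$. Let $T_1<\dots<T_k$ be the extinction times of $\V$, and let $T_{k+1}=\infty$. Since $|\Omega\sd\bigcup_iB^i|\le N_0\alpha+|\Omega^0|$, Proposition~\ref{P:coarse} gives \eqref{fast} for $T<T_1$.

Assume \eqref{fast} for all $T<T_j$, and fix $T\in[T_j,T_{j+1})$. Let $\V^*$ be the solution of \eqref{C} for the particles that live beyond $T_j$, continued a little backwards from $T_j$. For small $r>0$, consider the time $T_j-r$. The dying particles have volume $O(r)$ and energy $O(r^{2/3})$. The other volumes differ from $\V^*$ by $O(r)$.

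Take coordinates for the surviving particles only, so that the dying ones become part of $\Omega^0$. Proposition~\ref{P:coarse} applies from $T_j-r$, with $\delta=O(r^{2/3})+o(1)$ and with constants independent of $r$. The upper limit of the left-hand side of \eqref{fast} is therefore at most $Cr^{1/3}$. Letting $r\to0$ proves the claim.

By (S2) and \eqref{fast}, in coordinates for the final $N$ particles,
\[
\lim_{T\to\infty}\limsup_{L\to\infty}\,(\alpha+\theta+\omega)(T)=0 .
\]
So Lemma~\ref{L:trap} and Proposition~\ref{P:mig} apply from a large time $T$ onwards. For $t\ge T$, the set $\Omega_t$ is within $L^1$-distance $C\sqrt{\omega(T)}$ of the balls of volume $\Vb$ centred at the $x_i(t)$. Also $x_i(T)/L\to y_i^0$, so $x_i(t)/L-y_i(t/L^3)\to0$ uniformly on $[T,\tau_1L^3]$. Letting first $L\to\infty$ and then $T\to\infty$ gives \eqref{main}.
\end{proof}

\subsection{Rest points and data of low energy}

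\begin{lemma}\label{L:ode}
If $V_-<1<V_+$ and $m(V_-)=m(V_+)$, then $m'(V_-)+m'(V_+)<0$. Condition (S2) holds for a.e.\ initial value of \eqref{C}.
\end{lemma}

\begin{proof}
With $s=V^{-1/3}$, the functions $m$ and $m'$ are positive multiples of $2s+s^{-2}$ and $s-s^4$. Equality of $m$ at $s_+\ne s_-$ means that $2s_+^2s_-^2=s_++s_-$. By the inequality of the means, $s_+s_->1$ and $s_++s_->2$. Therefore $s_+^4+s_-^4\ge(s_++s_-)^4/8>s_++s_-$, which is the first assertion.

For the second we use induction on $N_0$; the case $N_0=1$ is trivial. We discard the null set of data with two equal volumes or with integer total volume. Write $\dot V_i=4\pi(\lambda R_i-2-V_i)$, where $\lambda$ is positive and bounded. If $V_i>V_j$, then $\frac d{dt}(V_i-V_j)\ge-4\pi(V_i-V_j)$, so particles vanish one at a time. Also, a sufficiently small particle must vanish.

A solution without extinction thus stays in a compact subset of $(0,\infty)^{N_0}$. It is an analytic gradient flow of $\sum_if(V_i)$ at fixed total volume, so it converges to a rest point by \L ojasiewicz's theorem. At a rest point all $m_i$ agree. If it violates (S2), then $m'(V_i)+m'(V_j)<0$ for some $i\ne j$, and the linearization has an unstable eigenvalue. Data that converge to such points lie in countably many preimages of local centre-stable manifolds, and form a null set.

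Suppose instead that particle $j$ vanishes first. Near that time we use $R_j$ as the independent variable. The equations $dV_i/dR_j=4\pi R_j^2\,\dot V_i/\dot V_j$ are smooth up to $R_j=0$, where $\dot V_j=-8\pi$. Hence the map from the initial data to the remaining volumes at extinction is a submersion. Preimages of null sets under a submersion are null, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $e_\infty(M)$ be the infimum of $E_\infty$ at volume $M$. Placing sets far apart shows that it is countably subadditive and at most $f_*(M)$. Take either a minimizing sequence in $\R^3$, or sets in $\T_L$ with $L\to\infty$, $|\Omega|\to M$ and $\limsup E(\Omega)\le e_\infty(M)$.

We apply concentration compactness for sets of bounded perimeter and volume (see \cite{FL,KMN}). Along a subsequence there are at most countably many centres, with diverging mutual distances, around which the sets converge locally to sets $F^j\subset\R^3$ of positive volume, and $\sum_j|F^j|=M$. By lower semicontinuity and $G\ge|x|^{-1}-C/L$,
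\[
e_\infty(M)\le\sum_je_\infty(|F^j|)\le\sum_jE_\infty(F^j)\le e_\infty(M).
\]
So each $F^j$ is a minimizer. By (P5) it is a ball of volume $V_j<4$, and $(V_j)$ minimizes $\sum_jf(V_j)$ at total volume $M$.

All $m(V_j)$ then agree, so there are finitely many balls. Also $m'(V_i)+m'(V_j)\ge0$ for $i\ne j$. By Lemma~\ref{L:ode} the volumes are equal, and at least $1$ if there are two or more. The value $1$ is then excluded, because $f(2)<2f(1)$. In particular $e_\infty=f_*$.

Only finitely many $N$ attain $f_*(M)$. Arguing by contradiction, we obtain $\delta>0$ such that, for large $L$, the data of the theorem have coordinates for one of these $N$, with $\alpha+\theta\le\delta_1$ and $\omega\le\delta_1$. The theorem now follows from \eqref{trap}, Proposition~\ref{P:mig} and the consequence recorded after it.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s:many}

Here constants do not depend on $N$ or $L$. Let $\beta=N^2/L\to0$. Since $\cM(\x^0/L,\rho_0)$ is bounded, $\theta(0)\le C\beta$. For small $\delta$, Lemma~\ref{L:trap} therefore applies.

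\emph{The initial layer.} By \eqref{trap} there is a regular time $t_1\le\beta^{-3/2}$ at which \eqref{loj} holds and $b^2\le C\beta^{3/2}$. Up to that time each centre moves at most $C\beta^{-3/4}$, by \eqref{crude}. The initial distances are at least $c/\beta$, so they change by factors $1+o(1)$. The slow time $\tau_*$ corresponding to $t_1$ tends to zero. Consequently, with $\y=\x/L$, we have $\cM(\y,\rho_\tau)=o(1)$ on $[0,\tau_*]$. By \eqref{loj},
\[
\theta(t_1)\le C\beta,\qquad\cF(t_1)\le C\beta^{3/2},\qquad\omega(t_1)\le C\beta .
\]
Thus $\theta+\omega\le C\beta$ for all later times.

\emph{The relative energy.} As a function of $\tau=3\Vb Nt/L^3$, define
\[
\cR=\frac{e-Nf(\Vb)}{\beta\Vb^2}-\int\phi\,d\nu+\frac12\int\phi\rho=\cM(\y,\rho)+\frac{\cF}{\beta\Vb^2}+\frac{g(0)}{2N}.
\]
Then $\cR(\tau_*)\le o(1)$. By \eqref{trap} and (P6), $-o(1)\le\cM\le\cR+o(1)$ on $[\tau_*,\tau_1]$. Introduce the normalized quantities
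\[
\hat a^2=\frac{L^4a^2}{3\Vb^3N^3},\qquad\hat b^2=\frac{L^4b^2}{3\Vb^3N^3},\qquad u_i=\frac{dy_i}{d\tau},\qquad\hat F_i=\frac{L^2F_i}{N\Vb^2}.
\]
By Definition~\ref{def:weak}(ii), $\cR$ decreases in $\tau$ at least at the rate
\[
\Lambda=\tfrac12(\hat a^2+\hat b^2)+\frac1N\sum_i\nabla\phi(y_i)\cdot u_i+\int\partial_\tau\phi\,d(\nu-\rho).
\]
If $b>1$, then $\hat a^2\ge cN^{-1}\sum_i|u_i|^2$ by \eqref{crude}, and $\hat b^2\ge cL^4/N^3\to\infty$. So $\Lambda\ge0$ at these times.

At regular times, \eqref{ax} and \eqref{bx} read
\[
\hat a^2\ge\frac{1-o(1)}N\sum_i|u_i|^2,\qquad\hat b^2\ge\frac{1-o(1)}N\sum_i|\hat F_i|^2 .
\]
Two applications of Young's inequality give
\begin{equation}\label{young}
\Lambda\ge\frac1N\sum_i\hat F_i\cdot\nabla\phi(y_i)-\int|\nabla\phi|^2d\nu+\int\partial_\tau\phi\,d(\nu-\rho)-o(1).
\end{equation}
Let $k(y,y')=(\nabla\phi(y)-\nabla\phi(y'))\cdot\nabla G_1(y-y')$. We symmetrize the first sum using $F_{ij}=-F_{ji}$. By \eqref{force} and the bound $|\nabla\phi(y_i)-\nabla\phi(y_j)|\le C|x_i-x_j|/L$,
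\[
\frac1N\sum_i\hat F_i\cdot\nabla\phi(y_i)=\frac12\iint_{y\ne y'}k\,d\nu\,d\nu+O\Big(\frac{\sqrt\omega\,\theta}\beta\Big).
\]
The error is $o(1)$. Equation \eqref{MF} gives
\[
\int k(y,y')\rho(y')\,dy'=|\nabla\phi(y)|^2-\partial_\tau\phi(y),\qquad\frac12\iint k\,\rho\,\rho=\int|\nabla\phi|^2\rho=-\int\partial_\tau\phi\,\rho .
\]
Inserting these identities into \eqref{young} and using (P6),
\[
\Lambda\ge\frac12\iint_{y\ne y'}k\,d(\nu-\rho)^{\otimes2}-o(1)\ge-C\cR-o(1).
\]
Thus $\cR(\tau)\le o(1)+C\int_{\tau_*}^\tau\cR$. Gronwall's lemma gives $\cM\to0$ uniformly in $\tau$, and hence $\nu\rightharpoonup\rho_\tau$ uniformly. By \eqref{trap} and \eqref{dust}, $|\Omega^0|+\sum_i||\Omega^i|-\Vb|\le C\sqrt N=o(N)$. So the uniform measure on $\Omega_t/L$ has the same limit as $\nu$. \qed

\section{Proof of Theorem \ref{T4}}\label{s:diff}

\emph{Part (a).} Solutions of \eqref{OKeq} satisfy
\[
E_\e(u_\e(t))+\int_s^t\|\nabla\mu_\e\|_{L^2}^2=E_\e(u_\e(s)).
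\]
In particular they are uniformly $\frac12$-H\"older continuous in time with values in $H^{-1}$. By Modica--Mortola compactness, every sequence $u_\e(t_\e)$ has a subsequence that converges in $L^2$ to a characteristic function. Hence a subsequence converges in $C_{\rm loc}([0,\infty);L^2)$ to some $\chi_{\Omega_t}$.

By Helly's theorem we may assume that $E_\e(u_\e(t))\to e(t)$ for all $t$. Lower semicontinuity gives $e(t)\ge E(\Omega_t)$. Let $\nabla\mu$ be a weak limit of $\nabla\mu_\e$ in space-time, and let $b(t)=\liminf\|\nabla\mu_\e(t)\|_{L^2}$. Then (i) holds. Condition (ii) follows from weak lower semicontinuity for $a$ and Fatou's lemma for $b$.

For (iii), fix $t$ with $b(t)<\infty$ and a subsequence that attains the lower limit. Let $q_\e=\mu_\e-G*u_\e$. Integration by parts gives $|\int u_\e\dv(q_\e X)|\le C\|\nabla X\|_\infty$. Choosing $X$ with $\int_{\Omega_t}\dv X\ne0$ bounds the mean of $q_\e$. So a further subsequence of $\mu_\e(t)$ converges weakly in $H^1$ to some $w$, with $\|\nabla w\|_{L^2}\le b(t)$.

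In the variable $x/\e$, the functions $Z=(u_\e-1)_+$ and $Z=(-u_\e)_+$ satisfy $-\Delta Z+Z\le\e|q_\e|$. The right-hand side is $O(\e^{1/2})$ in $L^6$ in that variable, so $u_\e(t)$ is uniformly bounded. Now (P7) gives (iii).

\emph{Part (b).} Fix $L\ge2$. By part (a) and a contradiction argument, there is $\e_0(L)>0$ with the following property. For every solution $u$ with $\e\le\e_0(L)$, energy at most $L$ and mass in $[1/L,L]$, there is a weak solution such that
\[
|E_\e(u(0))-e(0)|+\sup_{t\le L^4}\|u(t)-\chi_{\Omega_t}\|_{L^1}\le1/L .
\]
The hypotheses of Theorems~\ref{T1}--\ref{T3} pass to these weak solutions, and the conclusions pass back. \qed

\section{Discussion and related work}\label{s:disc}

We have shown that the two effective energies of \cite{CP1,CP2} govern two successive stages of the evolution. The simplest case shows how the second stage builds a lattice. With two survivors, $z=y_1-y_2$ solves $dz/d\tau=-6V\nabla G_1(z)$. The heat kernel of $\T_1$ is a product of three positive even factors, each strictly decreasing on $(0,\frac12)$. So each nonzero coordinate of $z$ tends to $\frac12$, and for almost all initial positions the pair approaches the body-centred cubic lattice.

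The reduced dynamics for radii and centres was found formally in \cite{GC}; see also \cite{HNR}. Le \cite{Le} studied the passage from \eqref{OKeq} to \eqref{MS} at fixed volume fraction, under regularity assumptions on the limit. Without the Coulomb term, Alikakos and Fusco \cite{AF} derived the equations for the radii from classical solutions near a union of balls, before particles vanish.

Several ideas in the proofs come from elsewhere. Bounding velocity and slope separately and then completing a square is the scheme of Sandier and Serfaty \cite{SS}, whose use for this problem was suggested in \cite{CP2}. Treating times of large dissipation separately, and using Allard's theorem at the other times, follows the weak--strong uniqueness proof of Fischer, Hensel, Laux and Simon \cite{FHLS}. Section~\ref{s:many} adapts the modulated energy method \cite{Se,CRS}. The vector field behind \eqref{repel} is of the kind used in interaction Morawetz estimates. What connects the two time scales is the combination of \eqref{loj} and \eqref{repel}. It produces the well-prepared state that the scheme of \cite{SS} would otherwise have to assume.

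Our results have three main limitations. First, the function $\e_0(L)$ comes from a compactness argument, and we do not prove a power law for it. Second, the condition $N^2\ll L$ excludes systems as large as the screening length, $N\sim L$, for which \cite{GC} predicts radii that vary in space. Third, we do not treat arbitrary data of high energy. Particles of volume above $10$ may split, and the liquid drop energy has non-spherical equilibria (see, for example, \cite{dPFM}) near which a solution might linger. A theory for such data would need to know whether any of these equilibria is stable, a question closely related to one raised in \cite{BC}.

\begin{thebibliography}{99}
\bibitem{AF} N. D. Alikakos and G. Fusco. Ostwald ripening for dilute systems under quasistationary dynamics. \emph{Comm. Math. Phys.} 238 (2003), 429--479.
\bibitem{Al} W. K. Allard. On the first variation of a varifold. \emph{Ann. of Math.} 95 (1972), 417--491.
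\bibitem{BC} M. Bonacini and R. Cristoferi. Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$. \emph{SIAM J. Math. Anal.} 46 (2014), 2310--2349.
\bibitem{Chen} X. Chen. Global asymptotic limit of solutions of the Cahn--Hilliard equation. \emph{J. Differential Geom.} 44 (1996), 262--311.
\bibitem{CG} O. Chodosh and M. Gianocca. No compromise in the liquid drop model. arXiv:2608.11517.
\bibitem{CRS} A. Chodron de Courcel, M. Rosenzweig and S. Serfaty. Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows. arXiv:2304.05315.
\bibitem{CP1} R. Choksi and M. A. Peletier. Small volume fraction limit of the diblock copolymer problem: I. Sharp-interface functional. \emph{SIAM J. Math. Anal.} 42 (2010), 1334--1370.
\bibitem{CP2} R. Choksi and M. A. Peletier. Small volume fraction limit of the diblock copolymer problem: II. Diffuse-interface functional. \emph{SIAM J. Math. Anal.} 43 (2011), 739--763.
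\bibitem{dPFM} M. del Pino, R. L. Frank and M. Musso. The double sphere solution in the liquid drop model. arXiv:2609.00108.
\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux and T. M. Simon. A weak-strong uniqueness principle for the Mullins--Sekerka equation. arXiv:2404.02682.
\bibitem{FL} R. L. Frank and E. H. Lieb. A compactness lemma and its application to the existence of minimizers for the liquid drop model. \emph{SIAM J. Math. Anal.} 47 (2015), 4436--4450.
\bibitem{Fu} B. Fuglede. Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$. \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.
\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli. The sharp quantitative isoperimetric inequality. \emph{Ann. of Math.} 168 (2008), 941--980.
\bibitem{GC} K. Glasner and R. Choksi. Coarsening and self-organization in dilute diblock copolymer melts and mixtures. \emph{Physica D} 238 (2009), 1241--1255.
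\bibitem{HNR} M. Helmers, B. Niethammer and X. Ren. Evolution in off-critical diblock copolymer melts. \emph{Netw. Heterog. Media} 3 (2008), 615--632.
\bibitem{HS} S. Hensel and K. Stinson. Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow. arXiv:2206.08246.
\bibitem{KMN} H. Kn\"upfer, C. B. Muratov and M. Novaga. Low density phases in a uniformly charged liquid. \emph{Comm. Math. Phys.} 345 (2016), 141--183.
\bibitem{Le} N. Q. Le. On the convergence of the Ohta--Kawasaki equation to motion by nonlocal Mullins--Sekerka law. \emph{SIAM J. Math. Anal.} 42 (2010), 1602--1638.
\bibitem{MZ} N. G. Meyers and W. P. Ziemer. Integral inequalities of Poincar\'e and Wirtinger type for BV functions. \emph{Amer. J. Math.} 99 (1977), 1345--1360.
\bibitem{NO} B. Niethammer and Y. Oshita. A rigorous derivation of mean-field models for diblock copolymer melts. \emph{Calc. Var. Partial Differential Equations} 39 (2010), 273--305.
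\bibitem{NiOh} Y. Nishiura and I. Ohnishi. Some mathematical aspects of the micro-phase separation in diblock copolymers. \emph{Physica D} 84 (1995), 31--39.
\bibitem{OK} T. Ohta and K. Kawasaki. Equilibrium morphology of block copolymer melts. \emph{Macromolecules} 19 (1986), 2621--2632.
\bibitem{SS} E. Sandier and S. Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.
\bibitem{Sch} R. Sch\"atzle. Hypersurfaces with mean curvature given by an ambient Sobolev function. \emph{J. Differential Geom.} 58 (2001), 371--420.
\bibitem{Se} S. Serfaty. Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty). \emph{Duke Math. J.} 169 (2020), 2887--2935.
\bibitem{To} Y. Tonegawa. A diffused interface whose chemical potential lies in a Sobolev space. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 487--510.
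\end{thebibliography}

\end{document}
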